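\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathfrak s}
\newcommand{\CPb}{\overline{\mathbb{CP}}_2}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[$G$-monopole invariants of connected sums]{$G$-monopole invariants of equivariant connected sums of 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on a smooth closed oriented $4$-manifold $N$, and attach copies of a $4$-manifold $M$ with $b_2^+>0$ along a free orbit. We compute the $G$-monopole invariant of the connected sum over $\Z$, for every action and every equivariant Spin$^c$ structure, with no assumption on the curvature or the intersection form of $N$.

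If $M$ has a nonzero Seiberg-Witten invariant and $|G|$ is odd, then the sum has a nonzero $G$-monopole invariant exactly when $b_2^+(N/G)=0$. For abelian $G$ one only has to add that an equivariant Spin$^c$ structure exists. An action of the binary icosahedral group shows that these two conditions do not suffice in general.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a finite group acting on a 4-manifold $N$. Throughout, 4-manifolds are smooth, closed, oriented and connected, and actions are smooth, effective and orientation-preserving. When the action is lifted to a Spin$^c$ structure $\s$, one can count the $G$-invariant solutions of the perturbed Seiberg-Witten equations
$$D_A\Phi=0,\qquad F_A^++\varepsilon=q(\Phi):=\Phi\otimes\Phi^*-\frac{|\Phi|^2}{2}\mathrm{Id}.$$
The result is the \emph{$G$-monopole invariant} of Ruan \cite{ruan}, a homomorphism
$$SW^G_{N,\s}:\mathbb A(N):=\Z[U]\otimes\wedge^*(H_1(N;\Z)/\mathrm{torsion})\rightarrow\Z;$$
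see \cite[Section 2]{sung}. It is defined when $b_2^+(N)^G:=b_2^+(N/G)$ is positive, and depends on a chamber when $b_2^+(N)^G=1$.

Put $k=|G|$, and let $\bar M_k$ be the $G$-manifold obtained by attaching a copy of a 4-manifold $M$ at each point of a free orbit in $N$. Every equivariant Spin$^c$ structure $\bar\s$ on $\bar M_k$ is glued from a Spin$^c$ structure $\s$ on $M$ and an equivariant one $\s_N$ on $N$. The main theorem of Sung \cite{sung} asserts that for $b_2^+(M)>1$ the invariant $SW^G_{\bar M_k,\bar\s}$ is nonzero mod 2 whenever $SW_{M,\s}$ is, provided that
\begin{itemize}
\item[(a)] $b_2^+(N)=0$,
\item[(b)] $c_1^2(\s_N)=-b_2(N)$,
\item[(c)] $N$ has a $G$-invariant metric of positive scalar curvature,
\item[(d)] the action on $N$ is free or has a fixed point.
\end{itemize}
He also conjectured a statement on orientations which would give an equality of integers.

The Bauer-Furuta invariant of $\bar M_k$ was treated by Sung under (a), (b) and (c) in \cite[Theorem 5.1]{sung2}; see also \cite{sung3}. More recently Baraglia \cite{bar2} developed, for $b_1=0$, equivariant invariants with values in the cohomology of $G$, which are related to $G$-monopole invariants by localization. His gluing formula for $\bar M_k$ with $b_2^+(N)^G=0$ covers groups of prime order and zero-dimensional moduli spaces on $M$. For trivial $G$ the problem is solved by the generalized blow-up formula; see Bauer \cite{bau} and Fr{\o}yshov \cite{fro}.

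We compute $SW^G_{\bar M_k,\bar\s}$ over $\Z$ without any of (a)--(d). The answer involves the following data.
\begin{defn}
For an equivariant Spin$^c$ structure $\s_N$ with Dirac operator $D$, put
$$\delta(\s_N):=\dim_\C(\mathrm{coker}\,D)^G-\dim_\C(\ker D)^G.$$
Let $\pi:N\to N/G$ be the projection, let $\nu=b_1(N/G)$, and orient $H^1(N/G;\R)$. For $\beta\in\wedge^*(H_1(N;\Z)/\mathrm{torsion})$ let $\langle\beta\rangle$ be the component of $\pi_*\beta$ in $\wedge^\nu(H_1(N/G;\Z)/\mathrm{torsion})=\Z$.
\end{defn}

\begin{thm}\label{main}
Let $b_2^+(M)>0$, let $G$ be any finite group acting on any $N$, and let $\bar\s$ be any equivariant Spin$^c$ structure on $\bar M_k$, glued from $\s$ and $\s_N$.
\begin{enumerate}
\item If $b_2^+(N)^G>0$, then $SW^G_{\bar M_k,\bar\s}=0$.
\item If $b_2^+(N)^G=0$, then $\delta=\delta(\s_N)$ is nonnegative, and
$$SW^G_{\bar M_k,\bar\s}(\alpha\,\beta)=\langle\beta\rangle\, SW_{M,\s}(U^\delta\alpha)$$
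for all $\alpha\in\mathbb A(M)$ and $\beta\in\wedge^*(H_1(N;\Z)/\mathrm{torsion})$.
\item If {\rm(a)} and {\rm(b)} hold, then $\delta(\s_N)=0$.
\end{enumerate}
\end{thm}
In (2) we use the product homology orientation, and corresponding chambers if $b_2^+(M)=1$. Each factor of $\alpha$ from $H_1(M;\Z)$ may be placed in any copy of $M$, so the formula determines the whole invariant.

In particular, under (a) and (b) alone, $SW^G_{\bar M_k,\bar\s}$ is nonzero if and only if $SW_{M,\s}$ is. The numbers $\langle\beta\rangle$ fill a subgroup $m\Z$, where $m$ divides $k$, and $m=1$ if there is a fixed point. The corresponding statement mod 2 therefore holds when $m$ is odd. For some free actions $m$ is even, and the statement in \cite{sung} then needs a correction; see the end of Section 3.

Theorem \ref{main} leads to the question whether $\s_N$ can be chosen with $\delta=0$. The best one could hope for is that this is possible whenever $b_2^+(N)^G=0$ and there is an equivariant Spin$^c$ structure at all. We prove this for a large class of actions, and disprove it in general. Call an isotropy group $G_x$ \emph{unitary} if it preserves a complex structure on $T_xN$ inducing the given orientation. Equivalently, it fixes a nonzero self-dual 2-form at $x$.

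\begin{thm}\label{exist}
Suppose that $b_2^+(M)>0$ and $SW_{M,\s}\ne0$ for some $\s$.
\begin{enumerate}
\item Let $|G|$ be odd. Then $SW^G_{\bar M_k,\bar\s}\neq0$ for some $\bar\s$ if and only if $b_2^+(N)^G=0$. The same holds with both invariants reduced mod $2$.
\item Let $G$ be abelian, or let all isotropy groups on $N$ be unitary. Then $SW^G_{\bar M_k,\bar\s}\neq0$ for some $\bar\s$ if and only if $b_2^+(N)^G=0$ and $N$ has an equivariant Spin$^c$ structure.
\end{enumerate}
\end{thm}

\begin{thm}\label{counter}
The binary icosahedral group $G$ acts on $N=2\CPb\#29(S^1\times S^3)$ so that {\rm(a)}, {\rm(c)} and {\rm(d)} hold and equivariant Spin$^c$ structures exist, but all of them have $\delta\ge1$. If $M$ is a $K3$ surface, every $G$-monopole invariant of $\bar M_{120}$ vanishes.
\end{thm}

Theorem \ref{main} is proved in Section 3, along with its extension to orbits with arbitrary isotropy and a version for Bauer-Furuta invariants. Theorem \ref{exist} is proved in Section 4, and Theorem \ref{counter} among the examples of the last section.

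\section{$G$-monopole invariant and the quotient orbifold}
By an \emph{orbifold} we mean a smooth closed oriented connected effective 4-orbifold. Its homology and cohomology are those of the underlying space. Sections of bundles are invariant sections in the charts, so elliptic estimates, Hodge theory and unique continuation hold as on a manifold. We write $\ind(X,\s)$ for the complex index of the Dirac operator.

A Spin$^c$ structure on $N/G$ is an equivariant one on $N$, and configurations and gauge transformations on $N/G$ are the invariant ones on $N$. The holonomy of an invariant connection along a loop is its holonomy along the image loop. Hence
\begin{equation}\label{quot}
SW^G_{N,\s}(\alpha)=SW_{N/G,\s}(\pi_*\alpha),\qquad \delta(\s)=-\ind(N/G,\s).
\end{equation}
We work with general orbifolds, because those in Section 4 need not be global quotients.

Let $(X,\s)$ be a Riemannian orbifold with a Spin$^c$ structure. Fix a connection $A_0$ on $\det W_+$, and write the perturbed equations as
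\begin{equation}\label{sw}
D_{A_0+a}\Phi=0,\qquad d^+a=\omega,\qquad\text{where }\ \omega=q(\Phi)+h
\end{equation}
for a smooth imaginary self-dual form $h$. Choose maps $\gamma_j:X\to S^1$, equal to 1 at a base point, which represent a basis of $H^1(X;\Z)$. Let $\Lambda$ be the group of gauge transformations they generate, and $\mathcal H$ the real span of the forms $\gamma_j^{-1}d\gamma_j$. For a fixed $l\ge3$ we get Hilbert bundles
$$\mathcal E=(\mathcal H\times L^2_l(W_+))/\Lambda,\qquad \mathcal F=(\mathcal H\times L^2_{l-1}(W_-))/\Lambda$$
over the torus $T=\mathcal H/\Lambda$, on which $S^1$ acts by scalars. We identify $\mathbb A(X)$ with $H^*_{S^1}(T;\Z)$, where $U$ is the Euler class of the standard representation $\C$.

Choose a space $H$ of smooth imaginary self-dual forms complementary to $\im d^+$, and let $p$ be the projection onto $H$ along $\im d^+$. Let $K\omega$ be the coexact 1-form with
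$$d^+K\omega=\omega-p\omega.$$
The operator $K$ has order $-1$. We use the \emph{monopole map} in the form
\begin{equation}\label{map}
f_X:\mathcal E\to\mathcal F\oplus H,\qquad f_X(\xi,\Phi)=(D_{A_0+\xi+K\omega}\Phi,\ p\omega).
\end{equation}
The second equation in (\ref{sw}) says that $p\omega=0$ and that $a-K\omega$ is closed. Thus $f_X^{-1}(0)$ is the based moduli space, and $f_X$ is transverse to zero exactly when the equations are. There are no reducible solutions if $ph\ne0$. When $b_2^+(X)=1$, the component of $H-\{0\}$ containing $ph$ is the chamber.

All our compactness statements come from one estimate. Below, $s$ is the scalar curvature, 2-forms act by Clifford multiplication, and $\Delta=d^*d$.
\begin{lem}\label{est}
Suppose that $D_A\Phi=0$ and $F_A^+=\chi q(\Phi)+\zeta$, where $0\le\chi\le1$ and $\chi=1$ on $X^0\subset X$. Suppose that $\frac s4+\frac\zeta2\ge-C$ on $X^0$ and $\frac s4+\frac\zeta2\ge c$ elsewhere, for constants $c,C>0$. Then $\Delta|\Phi|^2\le2C|\Phi|^2$, and
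$$\int_X\Big(c|\Phi|^2+\frac\chi8|\Phi|^4\Big)\le2(C+c)^2\,\mathrm{vol}(X^0).$$
\end{lem}
\begin{proof}
The Weitzenb\"ock formula gives
\begin{equation}\label{weitz}
\tfrac12\Delta|\Phi|^2+\big\langle(\tfrac s4+\tfrac\zeta2)\Phi,\Phi\big\rangle+\tfrac\chi4|\Phi|^4\le0.
\end{equation}
Integrate, and use $(C+c)|\Phi|^2\le\frac18|\Phi|^4+2(C+c)^2$ on $X^0$.
\end{proof}
By the mean value inequality for subsolutions, the two conclusions bound $\sup|\Phi|$. At a zero of $f_X$ this bounds $K\omega$ in $L^r_1$ for all $r<\infty$, and elliptic bootstrapping then bounds $\Phi$ in every Sobolev norm. Taking $X^0=X$, we see that $f_X^{-1}(0)$ is compact.

We will deform $f_X$ within the following class.
\begin{defn}
An \emph{admissible map} consists of a smooth $S^1$-equivariant fiber-preserving map $f:\mathcal E\to\mathcal F\oplus H$ and an invariant open set $\mathcal U\subset\mathcal E$, such that $f$ is the sum of a fiberwise complex-linear Fredholm map $\mathcal E\to\mathcal F$ and a compact map, and $f^{-1}(0)\cap\mathcal U$ is compact. It is \emph{irreducible} if this set misses the zero section. A homotopy is a smooth family of such maps with compact zero set in $\mathcal U\times[0,1]$.
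\end{defn}
Only the zeros in $\mathcal U$ are considered. We integrate over them by the method of virtual neighborhoods \cite{ruan}, as follows. Orient $T$ and $H$, and write $f=(f',f'')$. By compactness there is a complex bundle map $j:T\times\C^r\to\mathcal F$ such that $f'-j$ is transverse to zero along $f^{-1}(0)\times\{0\}$. Near that set,
$$Z=\{(x,v)\in\mathcal U\times\C^r\mid f'(x)=j(v)\}$$
is a finite-dimensional $S^1$-manifold. It is oriented by the orientation of $T$, since the linearization of $f'-j$ is a compact perturbation of an operator which is complex-linear on the fibers and zero on the tangent space of $T$. The map $(v,f''(x)):Z\to\C^r\oplus H$ has compact zero set, so it pulls the equivariant Thom class back to a compactly supported class $e$. For $\alpha\in H^*_{S^1}(T)$ put
$$I_f(\alpha)=\int_Ze\,\alpha\in\R[U],\qquad J_f(\alpha)=\int_{Z/S^1}e\,\alpha\in\R.$$
The second integral is defined when $f$ is irreducible. We orient $Z/S^1$ by putting the circle direction first.

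If $j$ is enlarged, the old $Z$ is cut out transversely in the new one by the additional coordinates, and the integrals are unchanged. The same construction over $[0,1]$ shows that $I_f$ is invariant under homotopies, and $J_f$ under irreducible homotopies. Neither changes when an invertible complex-linear summand is added. If $f$ is transverse to zero we may take $r=0$, and then $J_f$ is evaluation on $f^{-1}(0)/S^1$. Deforming $h$ to a generic form, we conclude that
$$J_{f_X}=SW_{X,\s}\qquad\text{whenever }ph\ne0,$$
for the homology orientation given by those of $T$ and $H$. Finally, if $f_1$ is irreducible, integration along the fibers of $(Z_1\times Z_2)/S^1\to Z_1/S^1$ gives
\begin{equation}\label{prod}
J_{f_1\times f_2}(\alpha_1\alpha_2)=\pm J_{f_1}(\alpha_1\,I_{f_2}(\alpha_2)),
\end{equation}
with the sign $+$ when $H_2=0$.

An admissible map also has an $S^1$-equivariant stable cohomotopy class. Indeed, $f$ is proper on closed bounded sets, so $|f|$ is bounded below on the boundary of a small invariant neighborhood of its zero set. The finite-dimensional approximations of \cite{BF} do not vanish there, and one collapses the complement, as in \cite[Section 3]{bau}. This class is a homotopy invariant, takes products to smash products, and vanishes if there are no zeros.

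For $f_X$ it is the Bauer-Furuta invariant $BF_{X,\s}$. To see this, start from the usual map $(D_{A_0+\xi+a}\Phi,\,d^+a-\omega)$ with $a$ coexact. Deform $a$ linearly to $K\omega$ in the first component, and then $\omega$ to $p\omega$ in the second. The zero sets stay compact, and the result is the sum of $f_X$ and the isomorphism $d^+$ onto $\im d^+$.

We now compute $I_X:=I_{f_X}$. The inequality below is the orbifold form of the one used in \cite{BF} to prove Donaldson's theorem. For quotients by groups of prime order it appears in Baraglia \cite{bar1}.
\begin{thm}\label{loc}
If $b_2^+(X)>0$, then $I_X=0$. If $b_2^+(X)=0$, then $\delta:=-\ind(X,\s)\ge0$. If moreover $X=N/G$, then
$$I_X(\beta)=U^\delta\int_T\beta\qquad\text{for all }\beta\in H^*(T).$$
\end{thm}
\begin{proof}
We apply the localization formula \cite{AB} to the compactly supported class $e\beta$. If $b_2^+(X)>0$, we can deform $h$ so that $ph\neq0$. Then $Z$ has no fixed point, and $I_X=0$.

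If $b_2^+(X)=0$, then $H=0$ and the fixed set of $Z$ is $T$. Its normal bundle $E$ is complex of weight one, and $E-\C^r$ is the index bundle of the Dirac operators parametrized by $T$. Thus $E$ has rank $r-\delta$. Since $e|_T=U^r$, we get
$$I_X(\beta)=U^\delta\int_T\beta\,\big(1+c_1(E)U^{-1}+c_2(E)U^{-2}+\cdots\big)^{-1}.$$
For the top class $\beta$ of $T$ this equals $U^\delta$. It is a polynomial, so $\delta\ge0$.

Let $X=N/G$. It remains to show that the real Chern classes of $E$ vanish. The family of operators is obtained by twisting with the line bundle $(N\times\mathcal H\times\C)/\Lambda$ over $N\times T$, where $G$ acts only on $N$. The first Chern class $\Omega$ of this bundle lies in $H^1(N;\R)^G\otimes H^1(T;\R)$. The cup product of two elements of $H^1(N;\R)^G$ is an invariant class of square zero. It vanishes, because $H^2(N;\R)^G$ is negative definite. Hence $\Omega^2=0$, and the equivariant index theorem for families \cite{AS} gives
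$$\mathrm{ch}(E-\C^r)=\frac1{|G|}\sum_{g\in G}\int_{N^g}\theta_g\,(1+\Omega),$$
where $\theta_g$ is a sum of classes of even degree on the fixed set $N^g$. Each component of $N^g$ has even dimension, so $\Omega$ contributes nothing. Therefore $\mathrm{ch}(E)$ is concentrated in degree zero.
\end{proof}

\begin{cor}\label{rigid}
If $b_2^+(N)=0$ and $\s_N$ is equivariant with $c_1^2(\s_N)=-b_2(N)$, then $\ker D-\mathrm{coker}\,D$ is zero in the representation ring of $G$. In particular $\delta(\s_N)=0$.
\end{cor}
\begin{proof}
Let $G'\subset G$ be cyclic. The multiplicity of a character of $G'$ in $\ker D-\mathrm{coker}\,D$ is the index of the Spin$^c$ structure on $N/G'$ obtained by twisting the lifted action by the inverse character. By Theorem \ref{loc} all these multiplicities are nonpositive. Their sum is $\frac18(c_1^2(\s_N)+b_2(N))=0$, so all of them vanish. Thus every element of $G$ has trace zero.
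\end{proof}

\section{Connected sums and their $G$-monopole invariants}
Let $x_1\in X_1$ and $x_2\in X_2$ be points of two orbifolds whose linear charts $B^4/\Gamma$ are identified by an orientation-reversing isometry. We can then form the connected sum $X=X_1\#X_2$ along $\Sigma=S^3/\Gamma$. The group $\Gamma$ need not act freely on $S^3$.

Any Spin$^c$ structure on $\Sigma$ extends uniquely over $B^4/\Gamma$. Indeed, since $H^2(S^3;\R)=0$, averaging gives a $\Gamma$-invariant flat connection on its determinant line over $S^3$. In a parallel trivialization $\Gamma$ acts through a lift $\Gamma\to\mathrm{Spin}^c(4)$, and such lifts are exactly the Spin$^c$ structures on $B^4/\Gamma$. So a Spin$^c$ structure $\s$ on $X$ determines structures $\s_i$ on $X_i$. Conversely, two structures which agree on $\Sigma$ can be glued.

For manifolds the next theorem is due to Bauer \cite{bau}. We borrow his ideas of switching off the nonlinear terms on a long neck and of rotating the necks into each other. Having eliminated the connection in (\ref{map}), we only need to rotate spinors.

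\begin{thm}\label{glue}
We have
$$\ind(X,\s)=\ind(X_1,\s_1)+\ind(X_2,\s_2),\qquad BF_{X,\s}=BF_{X_1,\s_1}\wedge BF_{X_2,\s_2}.$$
If $b_2^+(X_1)>0$, then for $\alpha_i\in\mathbb A(X_i)$,
$$SW_{X,\s}(\alpha_1\alpha_2)=SW_{X_1,\s_1}(\alpha_1\,I_{X_2}(\alpha_2)),$$
with the product homology orientation, and corresponding chambers if $b_2^+(X)=1$.
\end{thm}
\begin{proof}
Take a metric $g_i$ on $X_i$ which is flat on the unit ball about $x_i$. Change it conformally on $X_i-\{x_i\}$ so that the punctured ball becomes the cylinder $(0,\infty)\times\Sigma$, with coordinate $t=-\log|x|$. Let $X_i^0$ be the complement of the cylinder. Choose $A_0$ flat, and all $\gamma_j$ equal to 1, on the cylinder.

Let $\mathcal H_i^+$ be the space of imaginary self-dual harmonic forms of $(X_i,g_i)$. Take a nonzero smooth function $0\le\psi_i\le1$ supported in the interior of $X_i^0$. By unique continuation $\int\psi_i|\kappa|^2>0$ for $0\neq\kappa\in\mathcal H_i^+$, so $H_i:=\psi_i\mathcal H_i^+$ is a complement of $\im d^+$. Let $K_i$ and $p_i$ be the corresponding operators of the fixed compact orbifold $(X_i,g_i)$. Choose $h_i\in H_i$. If $b_2^+(X_1)>0$, take $h_1\ne0$, in the given chamber when there are two.

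For large $L$ let $P_i=X_i^0\cup\{t\le L+2\}$. Let $B$ denote a cap $B^4/\Gamma$, of either orientation, with a fixed metric of positive scalar curvature which is cylindrical near the boundary. The Spin$^c$ structure and the flat connection extend over $B$. Joining two pieces by a \emph{neck} $[0,1]\times\Sigma$, we obtain Riemannian orbifolds
$$X=P_1\cup P_2,\qquad X_1=P_1\cup B,\qquad X_2=B\cup P_2,\qquad S=B\cup B.$$
We put the base points on the necks. Let $Y$ be any of the first three. Sums over $i$ will run over the pieces $P_i$ contained in $Y$. Put $Y^0=\bigcup X_i^0$, $H=\bigoplus H_i$ and $h=\sum h_i$.

We use two cut-off functions with values in $[0,1]$, both zero on the neck and the caps. The function $\chi$ is 1 on $Y^0$ and 0 for $t\ge1$. The function $\rho$ is 1 on $Y^0\cup\{t\le L\}$ and 0 for $t\ge L+1$, with $|d\rho|\le2$. Constants denoted by $c,C$ are positive and independent of $L$. Recall that self-duality and the $L^2$-norm $\|\cdot\|$ of 2-forms are conformally invariant.

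\begin{lem}\label{compl}
For large $L$, the space $H$ is a complement of $\im d^+$ on $Y$. Its harmonic projection carries the orientation of $\bigoplus\mathcal H_i^+$ to the orientation induced by $H^2(Y;\R)=\bigoplus H^2(X_i;\R)$.
\end{lem}
\begin{proof}
We work with real forms. Let $\kappa=(\kappa_i)$ be a nonzero element of $\bigoplus\mathcal H_i^+$. Radial integration on the flat ball gives $\kappa_i=d\lambda_i$, where $|\kappa_i|+|\lambda_i|\le Ce^{-2t}\|\kappa\|$ in the cylindrical metric. The form
$$\tilde\kappa=\sum\big(\kappa_i-d((1-\rho)\lambda_i)\big)$$
is closed on $Y$, represents the class of $\kappa$, and satisfies $\|\tilde\kappa^-\|\le Ce^{-2L}\|\kappa\|$. On $Y$ write $\sum\psi_i\kappa_i=\kappa'+d^+a$ with $\kappa'$ harmonic. By Stokes' theorem $\|d^-a\|=\|d^+a\|\le\|\kappa\|$ and $\int da\wedge\tilde\kappa=0$. Therefore
$$\int_Y\kappa'\wedge\tilde\kappa=\sum\int\psi_i|\kappa_i|^2+\int_Yd^-a\wedge\tilde\kappa^-\ge(c-Ce^{-2L})\|\kappa\|^2>0.$$
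So $\kappa\mapsto\kappa'$ is injective, and it is bijective since $\dim H=b_2^+(Y)$. By the same inequality, its composition with the orthogonal projection back to $\bigoplus\mathcal H_i^+\subset H^2(Y;\R)$ has positive determinant.
\end{proof}

Thus $Y$ has its own operators $K$ and $p$ for this $H$, and a monopole map $f_Y$, with the orientations and chambers stated in the theorem. We perform three homotopies.

First replace $q(\Phi)$ in $f_Y$ by $(1-\tau+\tau\chi)q(\Phi)$, for $0\le\tau\le1$. The form $F_{A_0}^++h$ is supported in $Y^0$, and $s\ge8c_0$ outside $Y^0$ for some $c_0>0$ independent of $L$. So Lemma \ref{est} applies, and the zero set of this family is compact. From now on
$$\omega=\chi q(\Phi)+h=\sum\omega_i,$$
where $\omega_i$ is supported in $X_i^0\cup\{t\le1\}$.

Secondly, put $K'\omega=\sum\rho K_i\omega_i$ and $p'\omega=\sum p_i\omega_i$. Then
$$d^+K'\omega=\omega-p'\omega+\epsilon(\omega),\qquad \epsilon(\omega)=\sum(d\rho\wedge K_i\omega_i)^+.$$
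On the $g_i$-ball $\{|x|<e^{-1}\}$ the form $K_i\omega_i$ is killed by $d^++d^*$. Interior elliptic estimates give $|K_i\omega_i|_{g_i}\le C\|\omega_i\|$ for $t\ge2$. In the cylindrical metric this means $|K_i\omega_i|\le Ce^{-t}\|\omega_i\|$, and hence
\begin{equation}\label{err}
\sup|\epsilon(\omega)|\le Ce^{-L}\max_i\|\omega_i\|.
\end{equation}
Replace $(K,p)$ in the map by $(1-\tau)(K,p)+\tau(K',p')$. At a zero, the connection $A$ occurring in the Dirac operator satisfies
$$F_A^+=\chi q(\Phi)+F_{A_0}^++h+\tau\epsilon(\omega).$$
As long as $\tau\epsilon(\omega)$ has operator norm at most $2c_0$ everywhere, Lemma \ref{est} gives $\|\omega_i\|\le R$. Here $R$ depends only on $c_0$ and the data on $X_1^0\sqcup X_2^0$; we compute it with the volume of this union, so that it serves for every $Y$. Put
$$\mathcal U=\{\|\omega_i\|<R+1\text{ for each }i\},$$
and use (\ref{err}) to fix $L$ so large that the condition on $\epsilon(\omega)$ holds throughout $\mathcal U$. All zeros in $\mathcal U$ then lie in the closed set $\{\|\omega_i\|\le R\}$, and the bootstrapping after Lemma \ref{est} shows that they form a compact set. For $\tau=0$ every zero lies in $\mathcal U$. So $f_Y$ is homotopic to the admissible map
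$$m_Y(\xi,\Phi)=(D_{A_0+\xi+K'\omega}\Phi,\ p'\omega).$$
On each $P_i$ this map involves only $\xi|_{P_i}$ and $\Phi|_{P_i}$, by a formula independent of $Y$. On the neck and the caps it is the linear operator $D=D_{A_0}$.

Thirdly, consider $m_{X_1}\times m_{X_2}$. A spinor on $X_1\sqcup X_2$ restricts on the two necks to a pair $(\Phi_1,\Phi_2)$ of spinors on $[0,1]\times\Sigma$. Take a smooth function $\sigma$ on $[0,1]$ which is 0 near 0 and 1 near 1, and put
$$O_\vartheta=\begin{pmatrix}\cos\vartheta\sigma&\sin\vartheta\sigma\\-\sin\vartheta\sigma&\cos\vartheta\sigma\end{pmatrix},\qquad 0\le\vartheta\le\frac\pi2.$$
On the necks replace $D\oplus D$ by $O_\vartheta^{-1}(D\oplus D)O_\vartheta$. This adds a complex-linear term of order zero, supported inside the necks, which commutes with the $\gamma_j$. At a zero of the new map, $O_\vartheta(\Phi_1,\Phi_2)$ is a pair of harmonic spinors. Hence (\ref{weitz}) holds on the necks for $|\Phi_1|^2+|\Phi_2|^2$, with $\chi=0$ and $\zeta=0$. Off the support of $d\sigma$ it holds on each orbifold as before. The proof of Lemma \ref{est} and the local mean value inequality therefore apply unchanged. The zeros in $\mathcal U$ again satisfy $\|\omega_i\|\le R$ and form a compact set.

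For $\vartheta=\frac\pi2$, the pair $O_\vartheta(\Phi_1,\Phi_2)$ equals $(\Phi_1,\Phi_2)$ near the left end of the neck and $(\Phi_2,-\Phi_1)$ near the right end. Its first entry joins the spinors on $P_1$ and $P_2$ into a spinor on $X$. Its second entry joins those on the two caps into a spinor on $S$, after a change of sign on the right cap. Applied to both $W_+$ and $W_-$, this complex-linear isomorphism identifies the final map with $m_X\times D_S$. The Dirac operator $D_S$ is invertible, because $S$ has positive scalar curvature and $A_0$ is flat there.

We have shown that $f_{X_1}\times f_{X_2}$ is homotopic to $f_X\times D_S$, which proves the first two formulas. In all three homotopies the $H$-component at $\Phi=0$ is constantly $h$. So if $h_1\ne0$, all the homotopies involving $P_1$ are irreducible, and (\ref{prod}) gives the last formula. The sign is $+$ if $b_2^+(X_2)=0$, and otherwise both sides vanish by Theorem \ref{loc}.
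\end{proof}

We can now treat orbits of any type. Let $\Gamma\subset G$ be the isotropy group of $x\in N$. Let $\Gamma$ act on $M$ with a fixed point $y$, and fix an orientation-reversing $\Gamma$-isomorphism $T_yM\to T_xN$. Attaching $G\times_\Gamma M$ along the orbit of $x$ gives a $G$-manifold $\bar M$. An equivariant Spin$^c$ structure $\bar\s$ on it is glued from some $\s_N$ and a $\Gamma$-equivariant $\s$ on $M$.

\begin{thm}\label{general}
Suppose that $b_2^+(M)^\Gamma>0$. If $b_2^+(N)^G>0$, then $SW^G_{\bar M,\bar\s}=0$. If $b_2^+(N)^G=0$, then $\delta=\delta(\s_N)\ge0$ and
$$SW^G_{\bar M,\bar\s}(\alpha\,\beta)=\langle\beta\rangle\,SW^\Gamma_{M,\s}(U^\delta\alpha)$$
for all $\alpha\in\mathbb A(M)$ and $\beta\in\wedge^*(H_1(N;\Z)/\mathrm{torsion})$.
\end{thm}
\begin{proof}
We have $\bar M/G=(M/\Gamma)\#(N/G)$, and all copies of a class in $H_1(M;\Z)$ have the same image in this quotient. Combine (\ref{quot}) with Theorems \ref{glue} and \ref{loc}, noting that $\int_T\pi_*\beta=\langle\beta\rangle$.
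\end{proof}

Theorem \ref{main} is the case $\Gamma=\{1\}$ together with Corollary \ref{rigid}. We also obtain a criterion in terms of the Bauer-Furuta invariant, without the curvature assumption of \cite{sung2}.

\begin{cor}
Suppose that $BF_{M,\s}\ne0$, $b_2^+(N)^G=0$ and $\delta(\s_N)=0$. Then $BF_{\bar M_k/G,\bar\s}\neq0$. Consequently $c_1(\bar\s)$ is a $G$-monopole class, that is, the Seiberg-Witten equations on $\bar M_k$ have an invariant solution for every invariant metric.
\end{cor}
\begin{proof}
Over a point of its torus, $BF_{N/G,\s_N}$ is a stable $S^1$-map from a representation sphere to itself, of degree one on the fixed set. Such a map is homotopic to the identity \cite[Section 4]{bau}. By Theorem \ref{glue}, $BF_{\bar M_k/G,\bar\s}$ restricts to $BF_{M,\s}$ over the torus of $M$.
\end{proof}

It remains to describe the factor $\langle\beta\rangle$. Let $G_0$ be the normal subgroup of $G$ generated by all isotropy groups on $N$.
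\begin{lem}\label{index}
The values of $\langle\beta\rangle$ form the group $m\Z$, where
$$m=[H^1(N;\Z)^G:\pi^*H^1(N/G;\Z)].$$
This number divides the order of $\mathrm{Hom}(G/G_0,S^1)$.
\end{lem}
\begin{proof}
Modulo torsion, $\pi_*H_1(N;\Z)$ is a sublattice of $H_1(N/G;\Z)$ whose dual lattice is $H^1(N;\Z)^G$. So it has index $m$, and the first claim follows by taking determinants.

Represent a class in $H^1(N;\Z)^G$ by a map $\gamma:N\to S^1$ which is harmonic for an invariant metric. Then each $g^*\gamma/\gamma$ is constant, and these constants form a character of $G$ which is trivial on every isotropy group. If the character is trivial, $\gamma$ descends to $N/G$. Conversely, a class pulled back from $N/G$ has an invariant harmonic representative. Hence the quotient group of order $m$ embeds in $\mathrm{Hom}(G/G_0,S^1)$.
\end{proof}

\begin{rmk}
Let $\Z_k$ act freely on $N=S^1\times S^3$ by rotating the circle. Then (a)--(d) hold and $m=k$. If $M$ is a $K3$ surface with its spin structure, the values of $SW^{\Z_k}_{\bar M_k,\bar\s}$ are exactly the multiples of $k$. For even $k$ the invariant is thus nonzero but vanishes mod 2, contrary to the free case of \cite[Theorem 1.1]{sung} as stated. That case becomes correct if the invariant is evaluated on $\mathbb A(\bar M_k/G)$ instead of $\mathbb A(\bar M_k)$.
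\end{rmk}

\section{Existence of $\s_N$ with $\delta(\s_N)=0$}
On a smooth 4-manifold with $b_2^+=0$, Donaldson's diagonalization theorem \cite{don} provides a Spin$^c$ structure with $c_1^2=-b_2$, that is, of index zero. We carry this over to orbifolds in two steps.

First suppose that every singular point of $X$ has a chart $\R^2\times(\C/\Z_n)$. The singular set is then a closed surface $F$, and $n$ is constant on each component. The underlying space is a smooth manifold $X'$, for which the natural map $\varpi:X\to X'$ is $z\mapsto w=z^n$ on the normal discs. A related correspondence of Spin$^c$ structures in dimension 3 is used by Chen \cite{chen}.

\begin{lem}\label{mirror}
Suppose that the components of $F$ with even $n$ are orientable. Then for every Spin$^c$ structure $\s'$ on $X'$ there is one, $\s$, on $X$ with $\ind(X,\s)=\ind(X',\s')$.
\end{lem}
\begin{proof}
For an oriented component $F_j$, let $\mathcal O(F_j)$ be the orbifold line bundle with a section which vanishes only on $F_j$ and equals $z$ in the charts there. Orient the components with even $n$, and put
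$$\mathcal L=\varpi^*\det\s'\otimes\bigotimes_{n_j\text{ even}}\mathcal O(-F_j).$$
The bundle of oriented frames of $TX$ and unit vectors of $\mathcal L$ is a manifold, and a Spin$^c$ structure with determinant $\mathcal L$ is a double cover of it which is standard on the fibers. Away from $F$ such a cover is given by $\s'$. It extends over the codimension-two submanifold above $F$, and does so uniquely, if its monodromy around that submanifold is trivial. Along a circle $|z|=\mathrm{const}$ in a chart, the coordinate frame of $z$ turns $n-1$ times relative to that of $w$. A frame of $\mathcal L$ turns once relative to a frame of $\det\s'$ if $n$ is even, and does not turn if $n$ is odd. The total is even, so the cover extends. This defines $\s$.

Choose metrics and connections on $X$ and $X'$ which agree outside a tubular neighborhood of $F$. Kawasaki's theorem \cite{kaw} expresses each index by integrals of local densities over the orbifold and its singular strata. So $\ind(X,\s)-\ind(X',\s')$ is a sum of contributions of the components of $F$. Each contribution depends only on a tubular neighborhood, and doubles on passing to a double cover of it. To show that they vanish, we may therefore assume that $F$ is connected and oriented.

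Identify its neighborhood in $X'$ with that of a holomorphic section in a ruled surface $P'$ over $F$. There $\s'$ is the canonical Spin$^c$ structure twisted by a holomorphic line bundle $E$ pulled back from $F$. Let $P$ be the complex orbifold obtained from $P'$ by assigning multiplicity $n$ to the section, and put $r=\lfloor\frac{n-1}2\rfloor$. The canonical bundles are related by $K_P=\varpi^*K_{P'}\otimes\mathcal O((n-1)F)$. So the canonical structure of $P$ twisted by $\varpi^*E\otimes\mathcal O(rF)$ has determinant
$$\varpi^*\det\s'\otimes\mathcal O((2r-n+1)F)=\mathcal L.$$
By the uniqueness of the extension, it equals $\s$ near $F$. A $\Z_n$-invariant meromorphic function with a pole of order at most $r<n$ along $z=0$ is holomorphic in $w$. Hence the Dolbeault complexes of $\varpi^*E\otimes\mathcal O(rF)$ on $P$ and of $E$ on $P'$ are fine resolutions of the same sheaf. Their indices agree, so the contribution of $F$ is zero.
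\end{proof}

Now let all local groups of $X$ be unitary. In a chart $\C^2/\Gamma$ with $\Gamma\subset U(2)$, the isotropy group of a nonzero point is a cyclic group fixing a complex line. So outside a finite set of \emph{special points}, the singular points have charts $\R^2\times(\C/\Z_n)$ and form a surface. We call its components the \emph{singular surfaces} of $X$.

\begin{thm}\label{zero}
Let $X$ be an orbifold with $b_2^+(X)=0$ and unitary local groups. The following are equivalent:
\begin{enumerate}
\item $X$ has a Spin$^c$ structure;
\item every singular surface with even $n$ is orientable;
\item $X$ has a Spin$^c$ structure of index zero.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (3) implies (1). Assume (1), and take a point of a singular surface with even $n$. The element of order 2 in its local group acts on spinors by an involution covering $-1$ on the normal plane. This involution is Clifford multiplication by $\pm ie_1e_2$ for an orthonormal normal frame $(e_1,e_2)$. The frames for which the sign is $+$ orient the normal bundle, which proves (2).

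Assume (2). Near a special point, the underlying space is a normal complex surface $\C^2/\Gamma$, and the singular surfaces form a complex curve with multiplicities. Choose a resolution at the origin on which the components of the proper transform of this curve are smooth and disjoint. Make it an orbifold by keeping the multiplicities on the proper transform and putting none on the exceptional curves. Away from the exceptional set nothing has changed.

Doing this at all special points gives an orbifold
$$\tilde X=X\#V_1\#\cdots\#V_d,$$
where $V_j$ is the resolved neighborhood closed up by a cone on its boundary $S^3/\Gamma$. The exceptional curves span $H_2(V_j;\R)$ and have negative definite intersection matrix \cite{mum}. So $b_2^+(V_j)=0$ and $b_2^+(\tilde X)=0$.

The singular set of $\tilde X$ is obtained from the singular surfaces of $X$ by adding finitely many points, so $\tilde X$ satisfies the hypotheses of Lemma \ref{mirror}. By that lemma and Donaldson's theorem for the underlying manifold, $\tilde X$ has a Spin$^c$ structure of index zero. It induces structures $\s$ on $X$ and $\s_j$ on $V_j$, and Theorem \ref{glue} gives
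$$0=\ind(X,\s)+\sum_j\ind(V_j,\s_j).$$
Every term is nonpositive by Theorem \ref{loc}. Hence $\ind(X,\s)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
The conditions are necessary by Theorem \ref{main}(1), and because $\bar\s$ determines an equivariant structure on $N$. For the converse, by Theorem \ref{main}(2) and Lemma \ref{index} it is enough to find $\s_N$ with $\delta(\s_N)=0$. We check that Theorem \ref{zero} applies to $N/G$.

If $|G|$ is odd, each isotropy group acts on $\Lambda^2_+$ through a subgroup of $SO(3)$ of odd order. Such a subgroup is cyclic and fixes a nonzero vector, so the isotropy group is unitary. Condition (2) of Theorem \ref{zero} is vacuous. Also $m$ is odd by Lemma \ref{index}, which gives the statement mod 2.

In case (2), condition (1) of Theorem \ref{zero} is assumed. If $G$ is abelian, then $G_x$ has a common eigenvector $\Phi$ in the fiber of $W_+$ at $x$. It fixes $q(\Phi)\ne0$, and so is unitary.
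\end{proof}

\section{Examples of $(N,\s_N)$}
We first give examples to which \cite{sung} does not apply.

Let $N$ be a fake projective plane with the nonabelian group $G$ of order 21 as its automorphism group \cite{keum}, with the orientation reversed. Then $b_2^+(N)=0$. As $N$ is a compact ball quotient, it has no metric of positive scalar curvature \cite{GL2}. The action is not free since the Euler characteristic is 3, and it has no fixed point since $G$ does not embed in $SO(4)$. So (c) and (d) both fail, while Theorem \ref{exist}(1) applies.

Next let $k\ge3$ be odd, and let $N$ be the $k$-fold cyclic cover of $S^4$ branched along a connected oriented surface of genus $g>0$. It has signature 0 and Euler characteristic $2+2g(k-1)$, so (a) fails. But $b_2^+(N)^{\Z_k}=0$, and Theorem \ref{exist}(1) again applies.

Condition (b) is not necessary either. Let $G\subset SU(3)$ be a finite group without nontrivial scalars. Let $\s_j$ be the canonical Spin$^c$ structure of $\mathbb{CP}_2$ twisted by $\mathcal O(j)$, regarded as an equivariant structure on $N=\CPb$. It has $c_1^2=-(2j+3)^2$.

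\begin{lem}\label{molien}
We have $\delta(\s_{-1})=\delta(\s_{-2})=0$. For $j\ge0$, both $\delta(\s_j)$ and $\delta(\s_{-3-j})$ equal the dimension of the space of $G$-invariant homogeneous polynomials of degree $j$ on $\C^3$.
\end{lem}
\begin{proof}
Reversing the orientation changes the sign of the index, so
$$\delta(\s_j)=\sum_i(-1)^i\dim H^i(\mathbb{CP}_2,\mathcal O(j))^G.$$
Here $H^1=0$. Since $G\subset SU(3)$, the canonical bundle is equivariantly $\mathcal O(-3)$, and Serre duality gives the result.
\end{proof}
For instance, the icosahedral group $A_5\subset SO(3)$ has no invariant of odd degree below 15. Hence $\s_{13}$ has $\delta=0$, although $c_1^2=-841$ and $b_2=1$.

The same lemma yields the counterexample announced in the introduction.

\begin{proof}[Proof of Theorem \ref{counter}]
Let the binary icosahedral group $G\subset SU(2)\subset SU(3)$ act on $\CPb$, with coordinates chosen so that it contains $g=\mathrm{diag}(i,-i,1)$. The stabilizers in $G$ of lines in $\C^2$ are cyclic of order 2, 4, 6 or 10. So the isotropy group of $x=[1,0,0]$ is $\langle g\rangle\cong\Z_4$, and the orbit of $x$ has 30 points.

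On the complex tangent space at $x$, the element $g$ acts by $\mathrm{diag}(-1,-i)$. Complex conjugation in the first coordinate is an orientation-reversing isometry commuting with $g$. Use it to join two copies of $\CPb$ equivariantly along the orbit of $x$. This gives an action on
$$N=2\CPb\#29(S^1\times S^3)$$
with $b_2^+(N)=0$, which fixes the point $[0,0,1]$ of each copy. The Gromov-Lawson connected sum \cite{GL} of the Fubini-Study metrics, performed equivariantly, is an invariant metric of positive scalar curvature. The quotient $N/G$ is the connected sum of two copies of $\CPb/G$ along $S^3/\Z_4$.

Up to isomorphism, two lifts of the action to a Spin$^c$ structure on $\CPb$ differ by a character of $G$. Since $G$ is perfect, the $\s_j$ are all the equivariant structures. On the two half-spinor spaces of $\s_j$ at $x$, the element $g$ has eigenvalues
$$i^{-j}\{1,i\}\qquad\text{and}\qquad i^{-j}\{-1,-i\}.$$
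The structures $\s_j$ and $\s_{j'}$ on the two copies can be glued exactly when the two lifts of $g$ agree under our identification of the tangent spaces. These lifts differ by a scalar, and the identification exchanges the half-spinor spaces because it reverses the orientation. So the condition is $i^{-j'}\{1,i\}=i^{-j}\{-1,-i\}$, that is,
$$j'\equiv j+2\pmod4.$$
Hence $N$ has equivariant Spin$^c$ structures, and each of them comes from such a pair $(j,j')$.

The integers $j$ and $j'$ cannot both lie in $\{-1,-2\}$. The third coordinate of $\C^3$ is $G$-invariant, so there are invariant polynomials of every nonnegative degree. By Theorem \ref{glue} and Lemma \ref{molien},
$$\delta(\s_N)=\delta(\s_j)+\delta(\s_{j'})\ge1.$$
The only basic class of a $K3$ surface $M$ has a moduli space of dimension zero. Thus $SW_{M,\s}(U^\delta\alpha)=0$ for all $\s$, all $\alpha$ and all $\delta\ge1$, and Theorem \ref{main} shows that every $SW^G_{\bar M_{120},\bar\s}$ vanishes.
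\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The moment map and equivariant cohomology}, Topology \textbf{23} (1984), 1--28.
\bibitem{AS} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic operators III, IV}, Ann. of Math. \textbf{87} (1968), 546--604; \textbf{93} (1971), 119--138.
\bibitem{bar1} D. Baraglia, \emph{Constraints on families of smooth 4-manifolds from Bauer-Furuta invariants}, Algebr. Geom. Topol. \textbf{21} (2021), 317--349.
\bibitem{bar2} D. Baraglia, \emph{Equivariant Seiberg-Witten theory}, arXiv:2406.00642.
\bibitem{bau} S. Bauer, \emph{A stable cohomotopy refinement of Seiberg-Witten invariants: II}, Invent. Math. \textbf{155} (2004), 21--40.
\bibitem{BF} S. Bauer and M. Furuta, \emph{A stable cohomotopy refinement of Seiberg-Witten invariants: I}, Invent. Math. \textbf{155} (2004), 1--19.
\bibitem{chen} W. Chen, \emph{Seiberg-Witten invariants of 3-orbifolds and non-K\"ahler surfaces}, arXiv:1112.0717.
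\bibitem{don} S. K. Donaldson, \emph{The orientation of Yang-Mills moduli spaces and 4-manifold topology}, J. Differential Geom. \textbf{26} (1987), 397--428.
\bibitem{fro} K. A. Fr{\o}yshov, \emph{A generalized blow-up formula for Seiberg-Witten invariants}, arXiv:math/0604242.
\bibitem{GL} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{111} (1980), 423--434.
\bibitem{GL2} M. Gromov and H. B. Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES \textbf{58} (1983), 83--196.
\bibitem{kaw} T. Kawasaki, \emph{The index of elliptic operators over $V$-manifolds}, Nagoya Math. J. \textbf{84} (1981), 135--157.
\bibitem{keum} J. Keum, \emph{Quotients of fake projective planes}, Geom. Topol. \textbf{12} (2008), 2497--2515.
\bibitem{mum} D. Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES \textbf{9} (1961), 5--22.
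\bibitem{ruan} Y. Ruan, \emph{Virtual neighborhoods and the monopole equations}, in: Topics in symplectic 4-manifolds, International Press, 1998, 101--116.
\bibitem{sung} C. Sung, \emph{$G$-monopole invariants on some connected sums of 4-manifolds}, arXiv:1406.4236.
\bibitem{sung2} C. Sung, \emph{Finite group actions and $G$-monopole classes on smooth 4-manifolds}, arXiv:1108.3875.
\bibitem{sung3} C. Sung, \emph{Equivariant Bauer-Furuta invariants on some connected sums of 4-manifolds}, Tokyo J. Math. \textbf{40} (2017), 53--63.
\end{thebibliography}

\end{document}
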